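\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{quoted}{Theorem}
\renewcommand{\thequoted}{\Alph{quoted}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cl}[lemma]{Claim}
\numberwithin{equation}{section}

\newcommand{\bh}{\mathbb H}
\newcommand{\br}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\tM}{\tilde M}

\title[Convergence of freely decomposable Kleinian groups]
{A short proof of the convergence theorem for freely decomposable Kleinian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim, Lecuire and Ohshika proved that convex cocompact hyperbolic structures on a
compact $3$-manifold, whose boundary may be compressible, subconverge
algebraically when their conformal boundaries tend to a doubly incompressible
projective lamination. We give a short proof of this theorem. Like theirs, it
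starts from Lecuire's earlier theorem on realisations in $\br$-trees. Their
constructions of train tracks, strips and annuli are replaced by one
cancellation estimate, which holds for all quasi-geodesics in the fundamental
group.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A convex cocompact hyperbolic structure on a $3$-manifold is determined by its
conformal boundary. The conformal boundaries may, however, go to infinity in
Teichm\"uller space while the Kleinian groups converge, and it is a basic
problem to say when this happens. For quasi-Fuchsian groups, sufficient
conditions are given by the compactness theorem of Bers \cite{Bers} and by
Thurston's double limit theorem \cite{Th}. For compression bodies, Thurston
conjectured that it is enough for the conformal boundaries to tend to a
lamination in the Masur domain. Cases of the conjecture were proved by Canary
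\cite{Ca2}, Otal \cite{Ot2} and Ohshika \cite{Oh}, and Kleineidam and Souto
\cite{KS} proved it for all arational laminations. Kim, Lecuire and Ohshika
\cite{KLO} settled it by the more general theorem below. The survey \cite{Le2}
gives a fuller history.

Let us fix the terminology. For a compact $3$-manifold $M$, we write $AH(M)$ for
the space of conjugacy classes of discrete faithful representations of
$\pi_1(M)$ in $PSL_2(\mathbb C)$, with the algebraic topology. A representation
$\rho_0$ \emph{uniformises} $M$ if it is induced by a homeomorphism from the
interior of $M$ to $\bh^3/\rho_0(\pi_1(M))$. When $\rho_0$ is convex cocompact,
the Ahlfors--Bers map $q:\mathcal T(\partial M)\to AH(M)$ sends $m$ to the
quasi-conformal deformation of $\rho_0$ with conformal boundary $m$. A measured
lamination $\lambda$ on $\partial M$ is \emph{doubly incompressible} if there is
$\eta>0$ such that $i(\lambda,\partial E)>\eta$ for every essential disc or
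annulus $E\subset M$. The set $\mathcal D(M)$ of these laminations contains the
Masur domain \cite{Le1}.

\begin{thm}[Kim--Lecuire--Ohshika]\label{main}
Let $M$ be a compact orientable irreducible atoroidal $3$-manifold with
boundary, uniformised by a convex cocompact representation $\rho_0$. Suppose that
a sequence $(m_n)$ in $\mathcal T(\partial M)$ converges in the Thurston
compactification to $[\lambda]$, where $\lambda\in\mathcal D(M)$. Then
$\rho_n=q(m_n)$ has a convergent subsequence in $AH(M)$.
\end{thm}

As in \cite{KLO}, this follows by results of Thurston and Canary from a
statement about lengths.

\begin{thm}\label{lengths}
Let $M$ be as in Theorem \ref{main}, let $(\rho_n)$ be a sequence in $AH(M)$,
and let $(\lambda_n)$ be measured laminations on $\partial M$ converging to
$\lambda\in\mathcal D(M)$. If $l_{\rho_n}(\lambda_n)$ is bounded, then
$(\rho_n)$ has a convergent subsequence.
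\end{thm}

In \cite{KLO} this is proved for convex cocompact $\rho_n$ uniformising $M$,
with the remark that it should hold for discrete faithful $\rho_n$. Our argument
does not distinguish between the two cases.

The proof begins in the way introduced by Otal \cite{Ot2,Ot3}. If $(\rho_n)$
diverges, then after rescaling it tends to an action on an $\br$-tree. By a
theorem of Lecuire \cite{Le1}, quoted below as Theorem \ref{realised}, some
component $\lambda_0$ of $\lambda$ is realised in this tree. That theorem
concerns one lamination and one tree. It predates \cite{KLO}, where it is also
an input. The difficulty overcome in \cite{KLO} is to pass from it to a lower
bound for $l_{\rho_n}(\lambda_n)$. The pieces of $\lambda_n$ which follow
$\lambda_0$ have long images in $\bh^3$, but they are separated by pieces about
which nothing is known, and they might cancel each other.

Kim, Lecuire and Ohshika analyse the components which are not realised, and map a
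sequence of train tracks with three kinds of branches to $\bh^3$. From a
simplicial annulus they extract thin strips of growing combinatorial length, and
from these they build annuli and discs in $M$. We show instead that cancellation
is negligible along \emph{every} quasi-geodesic of $\pi_1(M)$. Cut such a path
into blocks of a large fixed length. Then the rescaled distance between the
images of its endpoints is the sum of the contributions of the blocks, up to an
arbitrarily small error per unit length, however many blocks there are
(Proposition \ref{cancel}). The blocks which do not follow $\lambda_0$ can
therefore be discarded without being examined. No result of \cite{KLO} is used.

Two ideas behind this estimate do come from \cite[Sections 5 and 6]{KLO}: a loss
of length forces two long segments to be nearly parallel, and such segments can
be compared by means of commuting isometries. We express the first by a variant
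of Ol'shanskii's polygon lemma \cite[Lemma 25]{Ol}, and the second by a
finiteness property of arcs in the limit tree. The estimate is an averaged
analogue of bounded cancellation for free groups \cite{Co}, which plays a similar
part in the study of lengths of currents \cite{KL}.

\medskip
\noindent{\bf Plan of the paper:}

Section \ref{pre} contains the background and Lecuire's theorem. In Section
\ref{lifting} we show that the leaves of $\lambda_n$ lift to uniform
quasi-geodesics. The next three sections do not involve laminations: Section
\ref{overlaps} proves the polygon lemma, Section \ref{rigid} the finiteness
property, and Section \ref{bounding} the cancellation estimate. Theorems
\ref{lengths} and \ref{main} are deduced in Section \ref{conclusion}.

\section{Preliminaries}\label{pre}

\subsection{The manifold and its group}
Let $M$ and $\rho_0$ be as in Theorem \ref{main}, and set $\Gamma=\pi_1(M)$. We
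leave aside the ball and the solid torus, for which there is nothing to prove.
Then the components of $\partial M$ have genus at least $2$, and $\Gamma$ is a
torsion-free hyperbolic group. Two non-trivial elements commute exactly when
their images under $\rho_0$ have the same axis, which gives the following.
\begin{itemize}
\item[(Z)] The centraliser of an element $h\neq1$ of $\Gamma$ is cyclic, and
contains every $a$ such that $aha^{-1}$ commutes with $h$.
\end{itemize}

We fix a hyperbolic metric on $\partial M$ and extend it to a Riemannian metric
on $M$. The universal cover $\tM$ is Gromov hyperbolic. Its boundary
$\partial\tM$ is a planar surface, since it is homeomorphic to the domain of
discontinuity of $\rho_0$. Geodesics on $\partial M$ and $\partial\tM$ are
parametrised by arc length, and $\varphi_t$ is the geodesic flow of
$\partial M$. A \emph{meridian} is a simple closed geodesic on $\partial M$
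which bounds a disc in $M$. By Dehn's lemma, it is enough that it be
null-homotopic in $M$.

Choose a bounded Borel set $Q\subset\tM$ meeting each $\Gamma$-orbit once, and
define $\langle x\rangle\in\Gamma$ by $x\in\langle x\rangle Q$. Choose a finite
symmetric generating set $A$ of $\Gamma$, with word length $|\cdot|$, such that
$|\langle x\rangle^{-1}\langle y\rangle|\le1$ whenever $d(x,y)\le1$. For a unit
vector $v$ on $\partial M$, let $c$ be a lift to $\partial\tM$ of the geodesic
with initial vector $v$, and set
\[
\gamma_t(v)=\langle c(0)\rangle^{-1}\langle c(t)\rangle .
\]
This does not depend on the lift, and
$\gamma_{s+t}(v)=\gamma_s(v)\gamma_t(\varphi_sv)$.

A sequence $(\gamma_i)$ in $\Gamma$ is a \emph{$K$-path} if
\[
|i-j|/K-K\le|\gamma_i^{-1}\gamma_j|\le|i-j|\qquad\text{for all }i,j.
\]
If $c$ is a quasi-geodesic of $\tM$, then $(\gamma_i(v))_{i\ge0}$ is a $K$-path,
where $K$ depends only on the quasi-geodesic constants.

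\subsection{Geodesic laminations}\label{laminations}
We use the standard structure theory of laminations \cite{CEG,Ot3}. Two
laminations \emph{cross} if they have a transverse intersection. A geodesic
lamination consists of finitely many minimal sublaminations and finitely many
other leaves, and each end of one of the latter is asymptotic to a leaf of one of
the former. The support of a measured lamination is a union of minimal
sublaminations. A minimal lamination $\nu$ which is not a closed curve
\emph{fills} an open subsurface $W$ with geodesic boundary: every minimal
lamination which meets $W$ either equals $\nu$ or crosses $\nu$.

The \emph{$\lambda$-measure} of a geodesic arc is computed on a lift to $\bh^2$.
It is the measure of the set of leaves separating the endpoints, plus half the
measure of the set of leaves containing exactly one endpoint. This is a
pseudo-distance between the endpoints, additive along geodesics. Hence a
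piecewise geodesic loop $\alpha$ has measure at least $i(\lambda,\alpha)$, with
equality for closed geodesics.

A measured lamination $\mu$ defines a $\varphi_t$-invariant measure $\hat\mu$ on
the unit tangent bundle of $\partial M$. It is the product of the transverse
measure and arc length, shared equally between the two orientations of each
leaf. It depends continuously on $\mu$, and its mass is the length $l(\mu)$. For
$\rho\in AH(M)$ and any $x\in\bh^3$, we set
\begin{equation}\label{deflength}
l_\rho(\mu)=\lim_{t\to\infty}\frac1t\int
d\bigl(x,\rho(\gamma_t(v))x\bigr)\,d\hat\mu(v).
\end{equation}
The limit exists by subadditivity and does not depend on $x$. For a weighted
multi-curve it is the weighted sum of the translation lengths, and for a
lamination realised by a pleated surface it is the length of the realisation.
(If lengths are defined instead as lower limits over weighted multi-curves,
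Theorem \ref{lengths} reduces to the case of multi-curves by a diagonal choice.)

\subsection{$\br$-trees}\label{trees}
We recall the degeneration of Morgan--Shalen, Bestvina and Paulin
\cite{MS,Be,Pa}, in the form given in \cite[Chapters 9 and 10]{Ka}. Suppose that
$(\rho_n)$ has no convergent subsequence in $AH(M)$. Let $o_n\in\bh^3$ minimise
$\max_{s\in A}d(x,\rho_n(s)x)$, and call the minimum $\eps_n^{-1}$. Then
$\eps_n\to0$. We write
\[
d_n(\gamma,\gamma')=\eps_n\,d\bigl(\rho_n(\gamma)o_n,\rho_n(\gamma')o_n\bigr)
\le|\gamma^{-1}\gamma'| .
\]
Fix a non-principal ultrafilter $\omega$. The words ``almost every $n$'' refer
to $\omega$.

The ultralimit $(X,o)$ of the rescaled spaces $(\eps_n\bh^3,o_n)$ is an
$\br$-tree, in which limits of geodesic segments are arcs. The group $\Gamma$
acts on $X$ without a global fixed point, and the translation length of $\gamma$
is $\lim_\omega\eps_nl_{\rho_n}(\gamma)$. Let $T\subset X$ be the minimal
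invariant subtree.

A larger group also acts on $X$. Let $G$ consist of the sequences $g=(g_n)$ in
$\Gamma$ with $\lim_\omega d_n(1,g_n)<\infty$, two sequences being identified
when they agree for almost every $n$. It acts isometrically by
$g(x_n)=(\rho_n(g_n)x_n)$, and contains $\Gamma$ as the subgroup of constant
sequences. The usual proof that the action of $\Gamma$ is small
\cite[Theorem 10.24]{Ka} applies to $G$, as we now recall.

\begin{lemma}\label{abelian}
Two elements of $G$ which fix the same non-degenerate arc of $X$ pointwise
commute.
\end{lemma}

\begin{proof}
Let $g$ and $h$ fix the limit of segments $[x_n,y_n]$, of lengths
$\ell_n\to\infty$. Here all limits are taken along $\omega$. The isometries
$\rho_n(g_n)$ and $\rho_n(h_n)$ move $x_n$ and $y_n$ by $o(\ell_n)$. Geodesic
segments with nearby endpoints approach each other exponentially. So, up to an
error $o(1)$, each of the two isometries acts on the middle half of $[x_n,y_n]$
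as a translation by $o(\ell_n)$. It follows that $z_n=[g_n,h_n]$,
$g_nz_ng_n^{-1}$ and $h_nz_nh_n^{-1}$ move the midpoint by $o(1)$. By the
Margulis lemma these three elements commute for almost every $n$. If $z_n\neq1$,
then (Z) puts $g_n$ and $h_n$ in the cyclic centraliser of $z_n$, which is
absurd. Hence $z_n=1$.
\end{proof}

In particular the following theorem applies to $T$. It is the only place where
we use the hypothesis on annuli.

\begin{quoted}[{Lecuire \cite[Proposition 6.1]{Le1}}]\label{realised}
Let $\Gamma$ act minimally by isometries on an $\br$-tree $T$, not a point, with
virtually abelian stabilisers of non-degenerate arcs. Let
$\lambda\in\mathcal D(M)$. Then some connected component $\lambda_0$ of
$\lambda$ is realised in $T$. That is, if $S$ is the component of $\partial M$
containing $\lambda_0$, there is a continuous $\pi_1(S)$-equivariant map
$\phi:\bh^2\to T$ which is injective on every lift of a leaf of $\lambda_0$.
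\end{quoted}

\section{Lifting laminations to the universal cover}\label{lifting}

In this section we fix $\lambda\in\mathcal D(M)$, with its constant $\eta$, and
show that laminations which almost avoid $\lambda$ do not backtrack in $\tM$.
This is close to known results on homoclinic leaves \cite{Ot1,Le1,BL}. We give a
direct proof, using the exchange argument of Maskit's planarity theorem
\cite{Ma} and Otal's surgery along waves \cite{Ot1}.

\begin{lemma}\label{quasi}
Let $(L_n)$ be geodesic laminations converging in the Hausdorff topology to a
lamination $L$ which does not cross $\lambda$. Then, for large $n$, the lifts to
$\partial\tM$ of the leaves of $L_n$ are quasi-geodesics of $\tM$, with
constants independent of the leaf and of $n$.
\end{lemma}

The proof takes three steps. The first extends the hypothesis on discs to
singular discs.

\begin{cl}\label{loops}
A piecewise geodesic loop in $\partial\tM$ which is not null-homotopic in
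$\partial\tM$ has $\lambda$-measure at least $\eta$.
\end{cl}

\begin{proof}
Fix $\eps>0$, and define the \emph{cost} of a path to be its $\lambda$-measure
plus $\eps$ times its length. Straightening a loop does not increase its cost,
and up to translation there are finitely many closed geodesics of bounded
length. So there is an essential loop $c$ of least cost, and it is a geodesic.
It is simple, since otherwise it would contain a cheaper geodesic loop.

Suppose that $c$ meets $\gamma c$ for some $\gamma\neq1$. These curves are
distinct because $\Gamma$ is torsion-free. By planarity they cross in at least
two points $x$ and $y$. On each curve take the cheaper of the two arcs from $x$
to $y$. These are distinct geodesic arcs, so they form an essential loop. It
costs no more than $c$ and has corners, so straightening it gives a
contradiction.

Thus $c$ projects injectively to a meridian, and its cost exceeds $\eta$. The
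same then holds for every essential loop, and we let $\eps$ tend to $0$.
\end{proof}

\begin{cl}\label{proper}
There is no sequence of geodesic arcs $\alpha_j\subset\partial\tM$ of
$\lambda$-measure zero whose lengths tend to infinity and whose endpoints stay
at bounded distance from each other in $\tM$.
\end{cl}

\begin{proof}
Otherwise, after translating the arcs and passing to a subsequence, their
endpoints $x_j$ and $y_j$ converge to points $x$ and $y$, and
$l(\alpha_{j+1})\ge l(\alpha_j)+1$. If $x$ lies on a leaf of $\lambda$, we may
assume that the $x_j$ all lie on this leaf or all lie on one side of it, and
likewise for $y$. Then the short arcs $[x_j,x_{j+1}]$ and $[y_j,y_{j+1}]$ have
length and measure tending to $0$. With $\alpha_j$ and $\alpha_{j+1}$ they form
a loop whose measure tends to $0$. By Claim \ref{loops}, for large $j$ this loop
lifts to a quadrilateral in $\bh^2$. Then $l(\alpha_{j+1})-l(\alpha_j)\to0$, a
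contradiction.
\end{proof}

\begin{cl}\label{minimal}
The leaves of a minimal lamination $\nu$ which does not cross $\lambda$ lift to
uniform quasi-geodesics of $\tM$.
\end{cl}

\begin{proof}
If $\nu$ is a closed curve, it is not a meridian. It therefore has infinite
order in $\Gamma$, and the claim is clear. Otherwise let $W$ be the open
subsurface filled by $\nu$. The support of $\lambda$ meets $W$ in a subset of
$\nu$, so no boundary curve of $W$ crosses $\lambda$, and none is a meridian.

Suppose first that $W$ contains no meridian. By the loop theorem, $\pi_1(W)$
injects into $\Gamma$. A finitely generated subgroup of a convex cocompact group
with non-empty domain of discontinuity is convex cocompact (Thurston, see
\cite[Proposition 7.1]{Mo}). Hence the lifts of $W$ are quasi-isometrically
embedded in $\tM$, and the claim follows.

Suppose now that $W$ contains meridians. Choose one, $c=\partial E$, for which
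$i(\lambda,c)$ is less than twice the infimum over all meridians in $W$. The
lifts of the disc $E$ cut $\tM$ in the pattern of a tree. If a lifted leaf of
$\nu$ met one of them twice, then two consecutive intersections would lie on the
same lift. The segment between them would project to a simple arc $\alpha$ of
measure zero, meeting $c$ only at its endpoints. Let $\kappa$ be an arc of $c$
joining these endpoints, of measure at most $i(\lambda,c)/2$. The simple closed
curve $\alpha\cup\kappa$ lifts to a loop in $\tM$, and it is essential in
$\partial M$ because it consists of two geodesic arcs. It is thus isotopic to a
meridian in $W$ of measure at most $i(\lambda,c)/2$, contrary to the choice of
$c$.

Since $c$ crosses the minimal lamination $\nu$, there is $C$ such that every
leaf segment of length $C$ meets $c$. A lifted segment of length $t$ therefore
crosses at least $t/C-1$ lifts of $E$, each exactly once. They all separate its
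endpoints, and they are a definite distance apart. The claim follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{quasi}]
Claim \ref{minimal} applies to the minimal sublaminations of $L$. A lift of one
of the finitely many other leaves is then a union of two quasi-geodesic rays. By
Claim \ref{proper} these rays have different endpoints at infinity, so their
union is a quasi-geodesic. Hence the leaves of $L$ lift to uniform
quasi-geodesics.

Given $t$, for large $n$ every leaf segment of $L_n$ of length $t$ stays within
distance $1$ of a leaf segment of $L$. The lifted leaves of $L_n$ are thus local
quasi-geodesics, with fixed constants, on arbitrarily large scales. The lemma
follows from the local-to-global principle in the hyperbolic space $\tM$
\cite[Chapitre 3]{CDP}.
\end{proof}

\section{Finding overlaps}\label{overlaps}

We now show that a broken geodesic in $\bh^3$ can lose much length only if two
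of its sides run along each other. Two geodesic segments \emph{overlap along
length $b$} if they contain subsegments with unit speed parametrisations
$\sigma,\sigma':[0,b]\to\bh^3$ such that $d(\sigma(t),\sigma'(t))\le1$ for all
$t$. The proof of the following form of Ol'shanskii's lemma is modelled on
Thurston's horocyclic foliation.

\begin{lemma}\label{polygon}
Let $x_0,\dots,x_p\in\bh^3$ and $b>0$. If no two of the $p$ segments
$[x_i,x_{i+1}]$ overlap along length $b$, then
\[
d(x_0,x_p)\ge\sum_{i=0}^{p-1}d(x_i,x_{i+1})-(4b+6)p .
\]
\end{lemma}

\begin{proof}
We may assume $p\ge2$. Add the side $[x_p,x_0]$, and fill the resulting polygon
with the $p-1$ triangles $x_0x_ix_{i+1}$, regarded as abstract triangles glued
in a row. The points where a triangle touches its inscribed circle cut its
boundary into three pairs of segments. The two segments of a pair have a common
vertex and a common length $t$. In each pair, join the points equidistant from
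the vertex by a geodesic segment, called a \emph{tie}. Degenerate triangles are
treated as limits, and their ties have length zero.

If the angle at the vertex is $2\beta$, then $\sinh t\tan\beta$ is the
hyperbolic tangent of the inradius, which is at most $1/2$. The tie at distance
$t-s$ from the vertex therefore has length $h$ with
\[
\sinh(h/2)=\sinh(t-s)\sin\beta\le e^{-s}/2 .
\]
Thus $h\le e^{-s}$, and the integral of $h$ over each pair is at most $1$.

Start at a point $x$ on a side of the polygon, follow its tie, and on reaching a
diagonal continue along the tie of the next triangle. No triangle is visited
twice. So, unless we run into a point of tangency, we stop at a point $\iota(x)$
on a different side. Each of the $3(p-1)$ points of tangency is reached from at
most one $x$. Removing these $x$ and the $p+1$ vertices leaves at most $4p$ open
intervals. The map $\iota$ is an involution of their union, and sends each
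interval isometrically into a side. Passing from one tie to the next preserves
the length parameter, and each tie is used by at most two starting points. Hence
\[
\int d(x,\iota(x))\,dx\le2\cdot3(p-1)\le6p .
\]

We divide the points $x$ of the segments $[x_i,x_{i+1}]$ into three sets. Those
with $\iota(x)\in[x_p,x_0]$ have total length at most $d(x_0,x_p)$. Those with
$d(x,\iota(x))>1$ have total length at most $6p$. By convexity of the distance,
the remaining points meet each of our intervals in a segment. This segment has
length at most $b$ by hypothesis, so the third set has total length at most
$4pb$.
\end{proof}

\section{Rigid arcs}\label{rigid}

In this section and the next we use the notation of Section \ref{trees}. Call a
non-degenerate arc of $X$ \emph{rigid} if no element of $G$ other than the
identity fixes it pointwise. We shall see that a rigid arc can be placed inside
a given arc in only finitely many ways, and that rigid arcs are plentiful.

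\begin{lemma}\label{finite}
If $e$ is a rigid arc and $B$ is any arc of $X$, then only finitely many
$h\in G$ satisfy $he\subset B$.
\end{lemma}

\begin{proof}
Let $x=(x_n)$ and $y=(y_n)$ be the endpoints of $e$. Suppose that there are
infinitely many such $h$. Since $B$ is compact, there are non-trivial elements
$h^{-1}h'$ which move $x$ and $y$ arbitrarily little. For each $n$, choose
$f_n\in\Gamma\setminus\{1\}$ minimising
\[
\eps_nd(x_n,\rho_n(f_n)x_n)+\eps_nd(y_n,\rho_n(f_n)y_n).
\]
Comparison with the terms of the elements $h^{-1}h'$ shows that the
$\omega$-limit of this minimum is $0$. So $(f_n)$ is a non-trivial element of
$G$ fixing $e$, a contradiction.
\end{proof}

We say that $a\in\Gamma$ \emph{shifts} an oriented non-degenerate arc $e$ along
an arc $J$ if $e$ and $ae$ are distinct subarcs of $J$ pointing the same way.

\begin{lemma}\label{shift}
Suppose that $a\in\Gamma$ shifts $e$ along $J$. Then $a$ is hyperbolic on $X$,
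and every $g\in G$ with $g^{-1}ag\in\Gamma$ belongs to $\Gamma$.
\end{lemma}

\begin{proof}
Write $e=[x,y]$. If $a$ were elliptic it would fix the midpoint of $[x,ax]$, but
this point is not equidistant from $y$ and $ay$. So $a$ is hyperbolic, and so is
a generator $z$ of its centraliser in $\Gamma$.

If $g^{-1}ag\in\Gamma$, then $g_n^{-1}ag_n$ is the same element
$\gamma^{-1}a\gamma$ for almost every $n$. Hence $g_n\gamma^{-1}=z^{j_n}$ for
some integers $j_n$, and
\[
|j_n|\,\eps_nl_{\rho_n}(z)\le d_n(1,g_n\gamma^{-1}).
\]
The right side has a finite $\omega$-limit, and
$\lim_\omega\eps_nl_{\rho_n}(z)>0$. Thus $j_n$ takes a single value for almost
every $n$, and $g\in\Gamma$.
\end{proof}

\begin{lemma}\label{plenty}
For every $\theta>0$ there are an integer $r\ge1$ and a finite family
$\mathcal E$ of rigid arcs with the following property. If $\gamma\in\Gamma$ and
$|\gamma|\le r$, then every subarc of $[o,\gamma o]$ of length at least
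$\theta r$ contains a member of $\mathcal E$.
\end{lemma}

\begin{proof}
Cut the non-degenerate arcs $[o,so]$, $s\in A$, into finitely many oriented
\emph{tiles} of length at most $\theta/12$. Take $r$ larger than the number of
tiles. We claim that, if $|\gamma|\le r$, every subarc $J$ of $[o,\gamma o]$ of
length at least $\theta r/3$ is rigid.

Indeed, $J$ is covered by at most $r$ translates of the arcs $[o,so]$. Each
meets $J$ in a subarc which, apart from a length of at most $\theta/6$, is a
union of translated tiles. So the $\Gamma$-translates of tiles contained in $J$
cover a length of at least $\theta r/6$, and there are at least $2r$ of them.
Two come from the same tile and point the same way. Hence some $a\in\Gamma$
shifts an arc $e$ along $J$.

Suppose that $h\in G\setminus\{1\}$ fixes $J$ pointwise. Then $h$ and $aha^{-1}$
both fix $ae$, so they commute by Lemma \ref{abelian}. Applying (Z) term by
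term, we find that $h$ commutes with $a$. By Lemma \ref{shift}, $h$ lies in
$\Gamma$, and so in the cyclic centraliser of the hyperbolic element $a$. Then
$h$ is hyperbolic, which is absurd. This proves the claim.

Finally, cut each arc $[o,\gamma o]$ with $|\gamma|\le r$ and length at least
$\theta r$ into pieces of length between $\theta r/3$ and $\theta r/2$. These
pieces form the required family.
\end{proof}

\section{Bounding the cancellation}\label{bounding}

We can now prove the main estimate. Its essential feature is that $k$ and $n$ do
not depend on the number $p$ of blocks.

\begin{prop}\label{cancel}
Given $K\ge1$ and $\delta>0$, there are arbitrarily large integers $k$ with the
following property. For almost every $n$, every $K$-path
$\gamma_0,\dots,\gamma_{pk}$, with $p\ge1$ arbitrary, satisfies
\begin{equation}\label{additive}
d_n(\gamma_0,\gamma_{pk})\ge
\sum_{i=0}^{p-1}d_n(\gamma_{ik},\gamma_{(i+1)k})-\delta pk .
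\end{equation}
\end{prop}

If the inequality fails, two blocks have a long overlap in $X$. Using rigid
arcs, we show that they then come close to each other in $\Gamma$ at many
places. Two different blocks of a $K$-path cannot do this.

\begin{proof}
Set $\theta=\delta/20$, and take $r$ and $\mathcal E$ from Lemma \ref{plenty}.
Orient the arcs of $\mathcal E$ arbitrarily. By Lemma \ref{finite}, the set
\[
F=\{h\in G:\ he\subset[o,\gamma o]\text{ for some }e\in\mathcal E
\text{ and }\gamma\in\Gamma\text{ with }|\gamma|\le r\}
\]
is finite. Let $D\ge0$ bound the word lengths of the elements of $F\cap\Gamma$.
We show that any multiple $k$ of $r$ with
\begin{equation}\label{choice}
\theta k>r\,\#\mathcal E\,\#F\qquad\text{and}\qquad\theta k>K(D+K)
\end{equation}
has the stated property. Suppose not. Then, for almost every $n$, some $K$-path
violates \eqref{additive}.

\smallskip
\emph{Step 1: two blocks overlap in $X$.}
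Apply Lemma \ref{polygon} to the points $\rho_n(\gamma_{ik})o_n$, with
$b=4\theta k/\eps_n$. For large $n$ we have $\eps_n(4b+6)\le\delta k$, so two of
the $p$ segments overlap along length $b$. After a left translation of the path,
the earlier of the two corresponding blocks is $u_0,\dots,u_k$ and the later one
is $g_nw_0,\dots,g_nw_k$, where $u_0=w_0=1$. There are finitely many
possibilities for $(u_i)$ and $(w_j)$, so they are the same for almost every
$n$. The overlap gives $d_n(1,g_n)\le2k+\eps_n$. Hence $g=(g_n)$ belongs to $G$.
Set $v_j=gw_j$. In the limit, $[u_0o,u_ko]$ and $[v_0o,v_ko]$ share an arc $J$
of length $4\theta k$.

\smallskip
\emph{Step 2: cutting the overlap.}
Project to $J$ the points $u_io$ and $v_jo$ whose indices are multiples of $r$.
The projections cut $J$ into at most $2k/r$ pieces. As $i$ goes from $0$ to $k$,
the projection of $u_io$ goes from one end of $J$ to the other, and the same
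holds for $v_jo$. So for each piece $I$ there are $i$ and $j$ such that
\[
I\subset[u_io,u_{i+r}o]\cap[v_jo,v_{j+r}o].
\]
Call $I$ \emph{long} if its length is at least $\theta r$. The other pieces have
total length at most $2\theta k$, so the long pieces have total length at least
$2\theta k$. Each has length at most $r$, so there are at least $2\theta k/r$ of
them. By Lemma \ref{plenty}, a long piece contains $u_ie$ for some
$e\in\mathcal E$. Then $v_j^{-1}u_ie\subset[o,w_j^{-1}w_{j+r}o]$, and therefore
\begin{equation}\label{inF}
v_j^{-1}u_i\in F .
\end{equation}

\smallskip
\emph{Step 3: $g$ belongs to $\Gamma$.}
Label each long piece by $e$, by $v_j^{-1}u_i$, and by the direction of $u_ie$
along $J$. By \eqref{choice}, two long pieces have the same label. Let $(i,j)$
and $(i',j')$ be their indices. The element $a=u_{i'}u_i^{-1}$ shifts $u_ie$
along $J$. The equality $v_j^{-1}u_i=v_{j'}^{-1}u_{i'}$ gives
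$a=v_{j'}v_j^{-1}$, so $g^{-1}ag=w_{j'}w_j^{-1}\in\Gamma$. Lemma \ref{shift}
shows that $g\in\Gamma$.

\smallskip
\emph{Step 4: the contradiction.}
Since $g_n=g$ for almost every $n$, the sequences $(u_i)$ and $(v_j)$ are
themselves blocks of a $K$-path, in this order. In that path, $v_j$ comes at
least $k-i$ steps after $u_i$. For every long piece, \eqref{inF} gives
$|v_j^{-1}u_i|\le D$, and hence $k-i\le K(D+K)$. All the long pieces therefore
lie in the ball of radius $K(D+K)$ about $u_ko$. Their total length is at most
$2K(D+K)$, which is less than $2\theta k$ by \eqref{choice}. This contradicts
Step 2.
\end{proof}

\section{Conclusion}\label{conclusion}

It remains to integrate \eqref{additive} along $\lambda_n$, and then to compare
lengths in the manifold with lengths on its conformal boundary.

\begin{proof}[Proof of Theorem \ref{lengths}]
Suppose that $(\rho_n)$ has no convergent subsequence. We may assume that the
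supports of the $\lambda_n$ converge in the Hausdorff topology. The limit
contains the support of $\lambda$, so it does not cross $\lambda$. By Lemma
\ref{quasi}, there is $K$ such that $(\gamma_i(v))_{i\ge0}$ is a $K$-path
whenever $n$ is large and $v$ is tangent to $\lambda_n$.

Form $X$ and $T$ as in Section \ref{trees}, and take $\lambda_0$ and $\phi$ from
Theorem \ref{realised}. By compactness, there is $\sigma>0$ such that $\phi$
maps every lifted leaf segment of $\lambda_0$ of length $1$ to an arc of length
at least $2\sigma$. Since $\phi$ is injective on leaves and $T$ is a tree, a
segment of integer length $k$ is mapped to an arc of length at least
$2\sigma k$. By equivariance and the compactness of $S$, there is $C$ such that
$d(\phi(z),\langle x\rangle o)\le C$ whenever $z\in\bh^2$ projects to
$x\in\partial\tM$.

Choose $\delta>0$ with $\delta\,l(\lambda)<\sigma\,l(\lambda_0)$. Then choose
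$k$ as in Proposition \ref{cancel}, with $\sigma k>2C+1$. By the continuity of
$\phi$, the unit vectors tangent to $\lambda_0$ have an open neighbourhood $U$
on which
\[
d(o,\gamma_k(v)o)\ge2\sigma k-1-2C>\sigma k .
\]
The function $\gamma_k$ takes finitely many values. So, for almost every $n$, we
have $d_n(1,\gamma_k(v))\ge\sigma k$ for all $v\in U$.

For almost every $n$, every $v$ tangent to $\lambda_n$ and every $p$,
Proposition \ref{cancel} gives
\[
d_n(1,\gamma_{pk}(v))\ge
\sum_{i=0}^{p-1}d_n\bigl(1,\gamma_k(\varphi_{ik}v)\bigr)-\delta pk .
\]
Integrate against the invariant measure $\hat\lambda_n$, divide by $pk$, and let
$p\to\infty$ with $n$ fixed. By \eqref{deflength},
\[
\eps_n\,l_{\rho_n}(\lambda_n)\ge
\sigma\,\hat\lambda_n(U)-\delta\,l(\lambda_n).
\]
The left side tends to $0$. Since $U$ is open and
$\hat\lambda_n\to\hat\lambda$, the lower limit of the right side is at least
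$\sigma\,l(\lambda_0)-\delta\,l(\lambda)>0$. This is a contradiction.
\end{proof}

For Theorem \ref{main} we use the following two classical results.

\begin{quoted}[{Thurston \cite[Theorem 2.2]{Th}}]\label{thurston}
If hyperbolic metrics $m_n$ on a closed connected surface converge to $[\mu]$ in
the Thurston compactification, then there are measured laminations
$\mu_n\to\mu$ with $l_{m_n}(\mu_n)\to0$.
\end{quoted}

\begin{quoted}[{Canary \cite{Ca1}, see also \cite{BC}}]\label{canary}
There is a constant $R$ with the following property. Let $H$ be a finitely
generated, torsion-free, non-elementary Kleinian group whose domain of
discontinuity $\Omega$ contains no closed geodesic of Poincar\'e length less
than $1$. Then the translation length in $\bh^3$ of any closed curve on
$\Omega/H$ is at most $R$ times its Poincar\'e length.
\end{quoted}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{thurston} on each component of $\partial M$ which meets
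$\lambda$, and take the zero lamination on the others. We obtain
$\lambda_n\to\lambda$ with $l_{m_n}(\lambda_n)\to0$. By the density of weighted
multi-curves and the continuity of each $l_{m_n}$, we may take the $\lambda_n$
to be weighted multi-curves.

We check that Theorem \ref{canary} applies to $\rho_n(\Gamma)$ for large $n$. If
not, then along a subsequence the domain of discontinuity contains a closed
geodesic of length less than $1$. By the collar lemma, it projects to an iterate
of a simple closed curve $c_n$ which has a collar of width greater than $1$ for
$m_n$. Hence $i(\lambda_n,c_n)\le l_{m_n}(\lambda_n)\to0$. Since $\Gamma$ is
torsion-free, $c_n$ is null-homotopic in $M$. Straighten the $c_n$ in our fixed
metric and extract a Hausdorff limit. This limit does not cross $\lambda$, for
otherwise $c_n$ would contain a short arc whose $\lambda_n$-measure is bounded
away from $0$. By Lemma \ref{quasi}, the lifts of $c_n$ are quasi-geodesic lines
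for large $n$. This is absurd, as they are closed curves.

Therefore $l_{\rho_n}(\lambda_n)\le R\,l_{m_n}(\lambda_n)$ for large $n$. These
lengths tend to $0$, and Theorem \ref{lengths} gives a convergent subsequence of
$(\rho_n)$.
\end{proof}

\end{document}
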